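\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\llangle}{\langle\!\langle}
\newcommand{\rrangle}{\rangle\!\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of Hill's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hill's formula identifies the characteristic polynomial of the monodromy
matrix of a periodic orbit with a determinant built from the second
variation of the action. Bolotin and Treschev gave separate proofs for
discrete and for continuous Lagrangian systems. We derive both versions
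from one identity for finite block matrices. In the continuous case the
main observation is that the conditionally convergent Hill determinant can
be computed on any real approximating subspaces. On piecewise linear vector
fields the finite identity applies.
\end{abstract}

\section{Introduction}

Let $a(t)=\sum a_ke^{ikt}$ be a real $2\pi$-periodic function and $P$ the
monodromy matrix of the equation $\ddot x=a(t)x$. Hill's memoir on the lunar
perigee \cite{Hill} contains, in another normalization, the identity
$$
\frac{\tr P-2}{e^{2\pi}+e^{-2\pi}-2}
=\det\biggl(\frac{k^2\delta_{jk}+a_{k-j}}{k^2+1}\biggr)_{j,k\in\mathbb Z}.
$$
Poincar\'e \cite{Poi} gave a meaning to the right-hand side as a limit of
finite determinants. A century later the identity was carried over to twist
maps and billiards \cite{MM}, \cite{Tre} and to Lagrangian systems on
manifolds \cite{Bol}. Bolotin and Treschev \cite{BT} present it in two
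settings, each with an $m$-dimensional configuration manifold $M$:
\begin{itemize}
\item[--] a discrete Lagrangian $L(x,y)$ with nondegenerate mixed second
derivative;
\item[--] a time-periodic Lagrangian $\mathscr L(x,\dot x,t)$ with positive
definite $\mathscr L_{\dot x\dot x}$.
\end{itemize}
In both settings the monodromy matrix $P$ of a periodic trajectory satisfies
\begin{equation}\label{hill}
\rho^{-m}\det(P-\rho I)=\sigma(-1)^m\beta\det H_\rho,\qquad
\rho\in\mathbb C\setminus\{0\}.
\end{equation}
Here $H_\rho$ is the Hessian of the action on variations which are multiplied
by $\rho$ after one period, and $\sigma=\pm1$ and $\beta>0$ are explicit
constants. This is the main result of \cite{BT} (Theorems 2.2 and 5.2 there,
and Theorems 2.1 and 5.1 for $\rho=1$). We give a self-contained proof of it.

The continuous case is the harder one. The proof in \cite{BT} factors
$\det H_\rho$ into two infinite determinants. One is studied as a meromorphic
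function by Liouville's theorem, and the other is evaluated by Euler's
product. Then the roots of two polynomials must be matched, with their
multiplicities. Hu, Ou and Wang \cite{HOW} reach a formula of this type from
the theory of conditional Fredholm determinants for Hamiltonian systems
\cite{HW}. A third method, due to Gesztesy and Makarov \cite{GM} and applied
to periodic systems by Zumbrun \cite{Zum}, splits a Green's operator into a
Volterra part and a part of finite rank. It relies on the continuity of
modified Fredholm determinants, their product rule, and their value on
Volterra operators.

Our argument is as follows. The convergence of $\det H_\rho$ is only
conditional because of a first order term, which is a multiple of a real
skew-symmetric operator. Such a term has zero trace on \emph{every} real
finite-dimensional subspace. So we may replace trigonometric polynomials in
the definition of $\det H_\rho$ by piecewise linear functions. The matrix
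then becomes block tridiagonal with corners, as in the discrete case, and its
transfer matrix is an Euler approximation to the flow of the variational
system. We need no theory of infinite determinants, no Green's function and
no comparison of roots. All $\rho$ are treated at once, and $\beta$ comes
from a special case of the same computation.

Several ingredients are known. The finite identity (Lemma~\ref{finite}) is a
form of the transfer matrix formula for block tridiagonal determinants. See
\cite{Mol} for a proof by comparison of roots, and the appendix of \cite{Neu}
for one by block manipulations. Computing functional determinants by
subdividing time goes back at least to Gel'fand and Yaglom \cite{GY}, and
determinants of difference and differential operators are treated together in
\cite{BFK} and \cite{For}. Closest to our approach is the work of Ludewig
\cite{Lud} on geodesics with fixed ends. He approximates the determinant of
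the $W^{1,2}$-Hessian by means of broken geodesics, controlling the trace and
the Hilbert--Schmidt norm. There the Hessian differs from the identity by a
trace class operator, which fails for $H_\rho$ when $\rho\ne1$. The
cancellation of the trace on symmetric Fourier truncations is also familiar
\cite{Zum}. What we add is its use on arbitrary real subspaces, and the
resulting reduction of \eqref{hill} to the finite identity.

In \S\,\ref{sec2} we prove the finite identity and the discrete formula.
In \S\,\ref{sec3} we state the continuous formula, note its consequences for
$\rho=1$, and prove it.

\section{Discrete case}\label{sec2}

\subsection{Discrete Hill determinant}

Let $(x_j)$ be an $n$-periodic trajectory of a discrete Lagrangian $L$, that
is, a critical point of $\sum_{j=1}^nL(x_j,x_{j+1})$, where $x_{j+n}=x_j$.
Choose coordinates near $x_1,\dots,x_n$ and put
$$
A_j=\partial_{22}L(x_{j-1},x_j)+\partial_{11}L(x_j,x_{j+1}),\qquad
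B_j=-\partial_1\partial_2L(x_j,x_{j+1}).
$$
The operators $B_j\colon T_{x_j}M\to T^*_{x_{j+1}}M$ are invertible by
assumption. The variational system is
$$
A_ju_j-B_{j-1}u_{j-1}-B_j^*u_{j+1}=0.
$$
Up to conjugation, the monodromy matrix $P$ is the map
$(u_0,u_1)\mapsto(u_n,u_{n+1})$ along its solutions. For $\rho\ne0$ define
two operators on vectors $\mathbf u=(u_1,\dots,u_n)\in\mathbb C^{mn}$ by
$$
(\mathbf H_\rho\mathbf u)_j=A_ju_j-B_{j-1}u_{j-1}-B_j^*u_{j+1},\qquad
(\mathbf B_\rho\mathbf u)_j=-B_{j-1}u_{j-1},
$$
where $u_0=\rho^{-1}u_n$ and $u_{n+1}=\rho u_1$. Thus $\mathbf H_1$ is the
Hessian of the action.

\begin{theorem}[discrete Hill formula]\label{discrete}
For all $\rho\ne0$,
$$
\rho^{-m}\det(P-\rho I)=\frac{(-1)^m\det\mathbf H_\rho}{\prod_{j=1}^n\det B_j}.
$$
Equivalently, $\det(P-\rho I)=\det\mathbf H_\rho/\det\mathbf B_\rho$.
\end{theorem}

This is \eqref{hill} with $\sigma\beta=\prod_j(\det B_j)^{-1}$.

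\subsection{Proof of Theorem \ref{discrete}}

Let $a_j,b_j,c_j,R$ be complex $m\times m$ matrices, with $c_j$ and $R$
invertible. For $u_0,\dots,u_{n+1}\in\mathbb C^m$ put
\begin{equation}\label{three}
\ell_j=a_ju_j-b_ju_{j-1}-c_ju_{j+1},\qquad j=1,\dots,n.
\end{equation}
Let $\mathbf T$ be the map $(u_1,\dots,u_n)\mapsto\ell=(\ell_1,\dots,\ell_n)$
under the boundary conditions $u_0=Ru_n$, $u_1=Ru_{n+1}$. Let $\Phi$ be the
transfer matrix $(u_0,u_1)\mapsto(u_n,u_{n+1})$ of the recursion $\ell=0$.
Throughout, an $m\times m$ matrix acts on pairs of vectors componentwise.

\begin{lemma}\label{finite}
$\displaystyle\det(-R)\det\mathbf T=\det(I-R\Phi)\prod_{j=1}^n\det c_j$.
\end{lemma}

\begin{proof}
Put $r=(r_0,r_1)=(u_0-Ru_n,\,u_1-Ru_{n+1})$. We compute the determinant
$\Delta$ of the map $(u_0,\dots,u_{n+1})\mapsto(r,\ell)$ in two ways.

First pass to the variables $(u_0,u_1,\ell)$. This change is block
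triangular, with determinant $\prod\det(-c_j)$. In these variables $r$ equals
$(I-R\Phi)(u_0,u_1)$ plus a linear function of $\ell$. Hence
$\Delta=(-1)^{mn}\det(I-R\Phi)\prod\det c_j$.

Now pass instead to the variables $(r_0,u_1,\dots,u_n,r_1)$. This change has
determinant $\det(-R)$, and moving $r_1$ to the second place contributes
$(-1)^{mn}$. In these variables $\ell$ equals $\mathbf T(u_1,\dots,u_n)$ plus
a linear function of $r$. Hence $\Delta=(-1)^{mn}\det(-R)\det\mathbf T$.
\end{proof}

Take $a_j=A_j$, $b_j=B_{j-1}$, $c_j=B_j^*$ and $R=\rho^{-1}I$. Then
$\mathbf T=\mathbf H_\rho$ and $\det(I-R\Phi)=\rho^{-2m}\det(P-\rho I)$,
which gives the first formula of Theorem~\ref{discrete}. The operator
$\mathbf B_\rho$ is a cyclic shift of blocks, of determinant $(-1)^{m(n-1)}$,
followed by $-\operatorname{diag}(\rho^{-1}B_n,B_1,\dots,B_{n-1})$. So
$\det\mathbf B_\rho=(-\rho)^{-m}\prod\det B_j$, which gives the second.\qed

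\section{Continuous case}\label{sec3}

\subsection{The variational system}

Let $\gamma$ be a $\tau$-periodic trajectory of a smooth $\tau$-periodic
Lagrangian $\mathscr L$. We use $\mathscr L_{\dot x\dot x}$ as a metric along
$\gamma$ and recall the normal form in which Hill's formula is stated. For
any covariant derivative $\nabla$ compatible with this metric, the second
variation of the action has the form
$$
h(\xi,\xi)=\int_0^\tau\bigl(|\nabla\xi|^2+2((S+A)\xi,\nabla\xi)
+(C\xi,\xi)\bigr)\,dt,
$$
where $S,C$ are symmetric and $A$ is skew-symmetric. Put $D=\nabla+A$ and
$U=C-\nabla S+A^2$. Then $D$ is also compatible with the metric, and the
integrand equals $|D\xi|^2+(U\xi,\xi)+\frac d{dt}(S\xi,\xi)$. Hence
$$
h(\xi,\xi)=\int_0^\tau\bigl(|D\xi|^2+(U\xi,\xi)\bigr)\,dt,
$$
and the variational system is $D^2\xi=U\xi$. What follows holds for any
linear system of this form with continuous $U$.

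Choose a $D$-parallel orthonormal frame along $\gamma$, and let $Q$ be the
real orthogonal matrix of parallel transport over one period. In this frame
$D=d/dt$, periodic vector fields are the functions satisfying
\begin{equation}\label{per}
\xi(t)=Q\xi(t+\tau),
\end{equation}
and $U(t)=QU(t+\tau)Q^{-1}$. The monodromy matrix is given by
$$
P\bigl(\xi(0),\dot\xi(0)\bigr)=\bigl(Q\xi(\tau),Q\dot\xi(\tau)\bigr),
\qquad \ddot\xi=U\xi.
$$

\subsection{Continuous Hill determinant}

Let $X$ be the Hilbert space of locally $W^{1,2}$ functions
$\xi\colon\mathbb R\to\mathbb C^m$ satisfying \eqref{per}, with the product
$$
\llangle\xi,\eta\rrangle=(\dot\xi,\dot\eta)_2+(\xi,\eta)_2.
$$
Here $(\cdot,\cdot)_2$ is the Hermitian product of
$L^2=L^2([0,\tau],\mathbb C^m)$, linear in the first argument. Given
$\rho\ne0$, take any $\mu\in\mathbb C$ with $e^{\mu\tau}=\rho$. The
$\rho$-Hessian is
$$
H_\rho=(-D^2+I)^{-1}\bigl(-(D+\mu I)^2+U\bigr).
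$$
In other words, it is the bounded operator on $X$ such that
$\llangle H_\rho\xi,\eta\rrangle=h_\rho(\xi,\eta)$, where
\begin{equation}\label{form}
h_\rho(\xi,\eta)=(\dot\xi,\dot\eta)_2+(V\xi-2\mu\dot\xi,\eta)_2,\qquad
V=U-\mu^2I.
\end{equation}

\begin{definition}
A sequence of finite-dimensional subspaces $Y_n\subset X$ is admissible if
each $Y_n$ is invariant under complex conjugation, and the orthogonal
projections $\Pi_n\colon X\to Y_n$ satisfy $\Pi_n\xi\to\xi$ for all
$\xi\in X$.
\end{definition}

\begin{theorem}[continuous Hill formula]\label{continuous}
For every $\rho\ne0$ and every admissible sequence the limit
\begin{equation}\label{limit}
\det H_\rho=\lim_{n\to\infty}\det\bigl(\Pi_nH_\rho|_{Y_n}\bigr)
\end{equation}
exists, and
$$
\rho^{-m}\det(P-\rho I)=\sigma(-1)^m\beta\det H_\rho,\qquad
\sigma=\det Q,\quad \beta=e^{-m\tau}{\det}^2(e^\tau I-Q).
$$
\end{theorem}

The definition in \cite{BT} corresponds to one admissible sequence. Consider
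the eigenfunctions $e^{\nu t}w$ of $D$, where $w$ runs through an orthonormal
eigenbasis of $Q$ and $Qw=e^{-\nu\tau}w$. The exponents $\nu\in i\mathbb R$
form $m$ arithmetic progressions with step $2\pi i/\tau$. By Fourier's
theorem these functions are an orthogonal basis of $L^2$. They are also an
orthogonal basis of $X$, since
\begin{equation}\label{fourier}
\llangle\xi,e^{\nu t}w\rrangle=(1+|\nu|^2)(\xi,e^{\nu t}w)_2.
\end{equation}
Conjugation exchanges the eigenspaces of $\nu$ and $-\nu$. So the sums of the
eigenspaces with $|\nu|\le n$ form an admissible sequence. For this sequence
Theorem~\ref{continuous} is Theorem~5.2 of \cite{BT}.

\begin{remark}
Invariance under conjugation cannot be dropped. Let $m=1$, $Q=1$, $U=0$ and
$\tau=2\pi$. Then $H_\rho$ multiplies $e^{ikt}$ by $(k-i\mu)^2/(k^2+1)$.
Using the harmonics $-n\le k\le2n$ instead of $|k|\le n$ multiplies the limit
\eqref{limit} by $2^{-2i\mu}$.
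\end{remark}

\subsection{Some applications}

Let $\mu=0$ and $H=H_1$. The freedom in the choice of $Y_n$ also gives the
form of Hill's formula in which $\det H$ is a product of eigenvalues
\cite[Theorem~5.1]{BT}.

\begin{corollary}
Let $1+\lambda_k$ be the eigenvalues of $H$. Then $\sum|\lambda_k|<\infty$ and
$$
\det(P-I)=\sigma(-1)^m\beta\prod_k(1+\lambda_k).
$$
\end{corollary}

\begin{proof}
We have $\llangle(H-I)\xi,\eta\rrangle=((U-I)\xi,\eta)_2$, so $H-I$ is real,
self-adjoint and compact. Let $y_k$ be a real orthonormal eigenbasis. Then
$\lambda_k=((U-I)y_k,y_k)_2$, and $\sum(y_k,y_k)_2<\infty$ by \eqref{HS}
below. Now take $Y_n=\operatorname{span}(y_1,\dots,y_n)$ in
Theorem~\ref{continuous}.
\end{proof}

One recovers the instability criterion of \cite{Bol}. If $\gamma$ is
nondegenerate and its Morse index satisfies
$\sigma(-1)^{m+\operatorname{ind}\gamma}<0$, then $\det(P-I)<0$, and so $P$
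has a real eigenvalue greater than $1$.

\subsection{Proof of Theorem \ref{continuous}}

We first show that the choice of subspaces does not matter. Then we compute
the limit for piecewise linear fields.

\begin{lemma}\label{independent}
The limit \eqref{limit} exists and is the same for all admissible sequences.
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for the Hilbert--Schmidt norm, and put
$N(K)=|\tr K|+\|K\|$ for a finite square matrix $K$. We use a classical
estimate (cf.\ \cite[\S\,6]{Sim}), which holds for matrices of any size:
\begin{equation}\label{lip}
|\det(I+K)-\det(I+K')|\le e^{(r+2)^2/2}N(K-K')
\quad\text{if } N(K),N(K')\le r.
\end{equation}
To prove it, apply the inequality $s\le e^{s-1}$ to the eigenvalues of
$(I+K)^*(I+K)$. This gives
$$
|\det(I+K)|^2\le e^{2\operatorname{Re}\tr K+\|K\|^2}\le e^{(N(K)+1)^2}.
$$
If $N(K)\le r$ and $N(Z)=1$, the polynomial $\det(I+K+zZ)$ is therefore
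bounded by $e^{(r+2)^2/2}$ for $|z|=1$. By Cauchy's inequality, so is its
derivative at $0$. Integrating along the segment from $K$ to $K'$ gives
\eqref{lip}.

By \eqref{fourier}, the inclusion $J\colon X\to L^2$ satisfies
\begin{equation}\label{HS}
\|J\|^2=\sum_\nu(1+|\nu|^2)^{-1}<\infty,
\end{equation}
where the exponents are counted with multiplicity. Hence, by \eqref{form},
$$
K=H_\rho-I=J^*\bigl((V-I)J-2\mu D\bigr)
$$
is a Hilbert--Schmidt operator, since $D\colon X\to L^2$ is bounded. For any
Hilbert--Schmidt operator $F$ with values in $X$ we have $\|F-\Pi_nF\|\to0$,
by dominated convergence in the series defining the norm. Taking
$F=K,K^*,J^*$, we see that $K_n=\Pi_nK\Pi_n\to K$ and $J\Pi_n\to J$ in this
norm.

The space $Y_n$ has an orthonormal basis of \emph{real} fields $y_k$. For
them
$$
(\dot y_k,y_k)_2=\tfrac12\bigl(|y_k(\tau)|^2-|y_k(0)|^2\bigr)=0.
$$
Thus $\tr K_n=\sum_k((V-I)y_k,y_k)_2$. This is the Hilbert--Schmidt scalar
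product of $(V-I)J\Pi_n$ and $J\Pi_n$, so it converges as well.

Now apply \eqref{lip} to $K_n$ and $K_l$ on the finite-dimensional space
$Y_n+Y_l$. It shows that $\det(I+K_n)=\det(\Pi_nH_\rho|_{Y_n})$ is a Cauchy
sequence. Two admissible sequences give the same limit, because alternating
their terms produces an admissible sequence.
\end{proof}

For $n\ge2$ put $\eps=\tau/n$, $t_j=j\eps$ and
$\phi_j(t)=\max(0,1-|t-t_j|/\eps)$. From now on $Y_n$ is the space of
piecewise linear fields
$$
\xi=\sum_{j\in\mathbb Z}\phi_ju_j,\qquad u_j=Qu_{j+n},
$$
with coordinates $\mathbf u=(u_1,\dots,u_n)$. This sequence is admissible,
because $C^1$ fields are dense in $X$ and are limits in $X$ of their
piecewise linear interpolants. Let $\mathbf T_n$ be the matrix of the form
$\eps h_\rho$ on $Y_n$ in these coordinates.

\begin{lemma}\label{polygon}
$\det\mathbf T_n\to\sigma(-1)^m\rho^{-m}\det(P-\rho I)$ as $n\to\infty$.
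\end{lemma}

\begin{proof}
Let $v_j=(u_{j+1}-u_j)/\eps$ be the slope of $\xi$ on $[t_j,t_{j+1}]$. The
integrand in \eqref{form} is $\tau$-periodic, so we may integrate over a
period containing the support of $\phi_j$. We obtain
\begin{align}
\eps^{-1}(\mathbf T_n\mathbf u)_j
&=\int\bigl(\dot\phi_j\dot\xi-2\mu\phi_j\dot\xi+\phi_jV\xi\bigr)\,dt\notag\\
&=(1-\mu\eps)v_{j-1}-(1+\mu\eps)v_j+\int\phi_jV\xi\,dt.\label{scheme}
\end{align}
Thus $(\mathbf T_n\mathbf u)_j$ has the form \eqref{three}, with $R=Q$ and
$$
c_j=(1+\mu\eps)I-\eps\int\phi_j\phi_{j+1}V\,dt=(1+\mu\eps)I+O(\eps^2).
$$
Here and below the error terms are uniform in $j$. For large $n$ the $c_j$
are invertible, and $\prod\det c_j\to e^{m\mu\tau}=\rho^m$. By
Lemma~\ref{finite},
\begin{equation}\label{Tn}
\det\mathbf T_n=\sigma(-1)^m\bigl(\rho^m+o(1)\bigr)\det(I-Q\Phi_n),
\end{equation}
where $\Phi_n$ is the transfer matrix of the recursion obtained by setting
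\eqref{scheme} equal to zero. We write $\Phi_n$ in the variables $(u_j,v_j)$
instead of $(u_j,u_{j+1})$. This change commutes with $Q$, so \eqref{Tn} is
unaffected.

On the support of $\phi_j$ we have
$|\xi-u_{j-1}|\le\eps(|v_{j-1}|+|v_j|)$ and $V=V(t_j)+o(1)$. Also
$\int\phi_j\,dt=\eps$ and $u_j=u_{j-1}+\eps v_{j-1}$. Solving the recursion
for $v_j$, we therefore find
$$
\binom{u_j}{v_j}=\bigl(I+\eps W(t_j)+o(\eps)\bigr)\binom{u_{j-1}}{v_{j-1}},
\qquad W=\begin{pmatrix}0&I\\ V&-2\mu I\end{pmatrix}.
$$
The flow of $\dot z=W(t)z$ from $t_{j-1}$ to $t_j$ is also
$I+\eps W(t_j)+o(\eps)$. All these matrices have operator norm $1+O(\eps)$,
so replacing the $n$ factors one at a time changes their product by
$n\,o(\eps)\to0$. Hence $\Phi_n\to\Phi$, the flow from $0$ to $\tau$.

The system $\dot z=Wz$ is the equation $(D+\mu I)^2\xi=U\xi$. The
substitution $\zeta=e^{\mu t}\xi$ turns it into $\ddot\zeta=U\zeta$. Since
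$(\zeta,\dot\zeta)=e^{\mu t}(\xi,\dot\xi+\mu\xi)$, the matrix $Q\Phi$ is
conjugate to $\rho^{-1}P$. So $\det(I-Q\Phi_n)\to\rho^{-2m}\det(P-\rho I)$,
and \eqref{Tn} gives the lemma.
\end{proof}

It remains to normalize. Let $\mathbf G_n$ be the matrix of
$\eps\llangle\cdot,\cdot\rrangle$ on $Y_n$. Then the matrix of
$\Pi_nH_\rho|_{Y_n}$ is $\mathbf G_n^{-1}\mathbf T_n$. But $\mathbf G_n$ is
just $\mathbf T_n$ for $U=I$ and $\mu=0$. In that case the monodromy matrix
is $e^\tau Q\oplus e^{-\tau}Q$ in the variables $\xi\pm\dot\xi$. By
Lemma~\ref{polygon},
$$
\det\mathbf G_n\to\sigma(-1)^m\det(e^\tau Q-I)\det(e^{-\tau}Q-I)
=e^{-m\tau}{\det}^2(e^\tau I-Q)=\beta>0.
$$
Here we used $\det(e^\tau Q-I)=\sigma\det(e^\tau I-Q)$, which holds because
$Q$ is orthogonal. Lemmas~\ref{independent} and~\ref{polygon} now give
$$
\det H_\rho=\lim_{n\to\infty}\frac{\det\mathbf T_n}{\det\mathbf G_n}
=\sigma(-1)^m\beta^{-1}\rho^{-m}\det(P-\rho I).
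$$
Theorem~\ref{continuous} is proved.\qed

\begin{thebibliography}{99}

\bibitem{Hill} G.\,W. Hill, On the part of the motion of the lunar perigee
which is a function of the mean motions of the sun and moon,
\emph{Acta Math.} \textbf{8} (1886), 1--36.

\bibitem{Poi} H. Poincar\'e, Sur les d\'eterminants d'ordre infini,
\emph{Bull. Soc. Math. France} \textbf{14} (1886), 77--90.

\bibitem{MM} R.\,S. MacKay and J.\,D. Meiss, Linear stability of periodic
orbits in Lagrangian systems, \emph{Phys. Lett. A} \textbf{98} (1983), 92--94.

\bibitem{Tre} D.\,V. Treschev, On the question of stability of periodic
trajectories of the Birkhoff billiard, \emph{Vestnik Moskov. Univ. Ser. I
Mat. Mekh.} (1988), no.~2.

\bibitem{Bol} S.\,V. Bolotin, On the Hill determinant of a periodic orbit,
\emph{Vestnik Moskov. Univ. Ser. I Mat. Mekh.} (1988), no.~3.

\bibitem{BT} S. Bolotin and D. Treschev, Hill's formula,
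\emph{Russian Math. Surveys} \textbf{65} (2010), 191--257; arXiv:1006.1532.

\bibitem{HOW} X. Hu, Y. Ou and P. Wang, Trace formula for linear Hamiltonian
systems with its applications to elliptic Lagrangian solutions,
arXiv:1308.4745.

\bibitem{HW} X. Hu and P. Wang, Conditional Fredholm determinant for the
$S$-periodic orbits in Hamiltonian systems, \emph{J. Funct. Anal.}
\textbf{261} (2011), 3247--3278.

\bibitem{GM} F. Gesztesy and K.\,A. Makarov, (Modified) Fredholm determinants
for operators with matrix-valued semi-separable integral kernels revisited,
\emph{Integral Equations Operator Theory} \textbf{47} (2003), 457--497.

\bibitem{Zum} K. Zumbrun, 2-modified characteristic Fredholm determinants,
Hill's method, and the periodic Evans function of Gardner,
\emph{Z. Anal. Anwend.} \textbf{31} (2012), 463--472; arXiv:1011.5695.

\bibitem{Mol} L.\,G. Molinari, Determinants of block tridiagonal matrices,
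arXiv:0712.0681.

\bibitem{Neu} H. Neuberger, Vector like gauge theories with almost massless
fermions on the lattice, arXiv:hep-lat/9710089.

\bibitem{GY} I.\,M. Gel'fand and A.\,M. Yaglom, Integration in functional
spaces and its applications in quantum physics, \emph{J. Math. Phys.}
\textbf{1} (1960), 48--69.

\bibitem{BFK} D. Burghelea, L. Friedlander and T. Kappeler, On the determinant
of elliptic differential and finite difference operators in vector bundles
over $S^1$, \emph{Comm. Math. Phys.} \textbf{138} (1991), 1--18.

\bibitem{For} R. Forman, Determinants, finite-difference operators and
boundary value problems, \emph{Comm. Math. Phys.} \textbf{147} (1992),
485--526.

\bibitem{Lud} M. Ludewig, Heat kernel asymptotics, path integrals and
infinite-dimensional determinants, arXiv:1607.05891.

\bibitem{Sim} B. Simon, Notes on infinite determinants of Hilbert space
operators, \emph{Adv. Math.} \textbf{24} (1977), 244--273.

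\end{thebibliography}

\end{document}
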